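\documentclass[reqno,a4paper,12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calW}{\mathcal W}
\newcommand{\calH}{\mathcal H}
\newcommand{\calX}{\mathcal X}
\newcommand{\calA}{\mathcal A}
\newcommand{\calL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Universal Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are uniformly discrete sets in $\R^{2d}$ along which \emph{every} nonzero window with slightly faster than exponential decay in time and frequency generates a Gabor frame. Each lattice of density greater than two becomes such a set after an arbitrarily small perturbation, although no periodic set has this property. For windows with superexponentially decaying Hermite coefficients, density greater than one suffices, and this is optimal.
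\end{abstract}

\maketitle

\section{Introduction and result}

The frame set problem asks along which sets a given window generates a Gabor frame. We reverse the quantifiers and look for one set that works for all windows. For $z=(x,\omega)\in\R^{2d}$, $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$, let
$$
\pi(z)g(t)=e^{2\pi i\omega\cdot(t-x/2)}g(t-x),\qquad \calG(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}.
$$
The system $\calG(g,\Lambda)$ is a \emph{Gabor frame} if there are $0<A\le B<\infty$ with
$$
A\norm f^2\le\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\le B\norm f^2,\quad f\in L^2(\R^d).
$$
The set $\Lambda$ is \emph{relatively separated} if the number of its points in a unit cube is uniformly bounded. Its \emph{lower density} is
$$
D^-(\Lambda)=\liminf_{R\to\infty}\,\inf_{z\in\R^{2d}}R^{-2d}\,\#\big(\Lambda\cap(z+[0,R)^{2d})\big).
$$
For Schwartz windows, $D^-(\Lambda)>1$ is necessary for the frame property \cite{AFK,GOR}.

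For the Gaussian in dimension one and uniformly discrete $\Lambda$, this condition is also sufficient \cite{Ly,SW}. For the first Hermite function it is not: Lyubarskii and Nes \cite{LN} showed that rectangular lattices of density $\frac{k+1}{k}$, $k\in\N$, fail. Their conjecture that no other density fails was proved by Liehr, Shafkulovska and Taylor \cite{LST} for all lattices of rational density, and by Faulhuber and Petersen \cite{FP} for all rectangular lattices.

These methods produce lattices that serve a whole family of windows. A lattice of density $q/p$ in lowest terms with $q\ge np+2$ works for every nonzero combination of the Hermite functions $h_0,\dots,h_n$ \cite[Cor.~5.1]{LST}. A rectangular lattice of irrational density greater than one works for every nonzero polynomial times a Gaussian \cite{Le}. It is therefore natural to ask whether a single set can serve \emph{every} well localized window. No lattice can, however large its density, and neither can a finite union of cosets of a lattice (Proposition \ref{prop:periodic}). We show that the answer is nevertheless positive.

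We consider two classes of windows. The class $\calW$ consists of all $g\in L^2(\R^d)$ such that, for some $c,C>0$,
\begin{equation}\label{eq:W}
|g(t)|+|\hat g(t)|\le C\exp\big(-c|t|\log^2(2+|t|)\big),\quad t\in\R^d.
\end{equation}
No symmetry, positivity or algebraic structure is required. In particular, $\calW$ contains every window which, together with its Fourier transform, is $O(e^{-|t|^{a}})$ for some $a>1$. The smaller class $\calH$ consists of all $\widehat Sg_0$, where $\widehat S$ is a metaplectic operator and the Hermite coefficients of $g_0$ satisfy
\begin{equation}\label{eq:H}
|\langle g_0,h_\alpha\rangle|^{1/|\alpha|}\to0,\quad|\alpha|\to\infty.
\end{equation}
It contains all finite linear combinations of time-frequency shifts of Hermite functions, together with their dilations and their products with chirps.

Given $\Gamma\subset\R^{2d}$, a bounded displacement $\xi\in\ell^\infty(\Gamma,\R^{2d})$ and $\Lambda\subset\Gamma$, we write $\Lambda^\xi=\{\lambda+\xi_\lambda:\lambda\in\Lambda\}$.

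\begin{theorem}\label{thm:main}
Let $d\in\N$ and let $\Gamma\subset\R^{2d}$ be relatively separated. There is a dense $G_\delta$ set of displacements $\xi\in\ell^\infty(\Gamma,\R^{2d})$ for which the following statements hold for every subset $\Lambda\subset\Gamma$:
\begin{enumerate}
\item if $D^-(\Lambda)>2$, then $\calG(g,\Lambda^\xi)$ is a frame for every nonzero $g\in\calW$;
\item for every nonzero $g\in\calH$, the system $\calG(g,\Lambda^\xi)$ is a frame if and only if $D^-(\Lambda)>1$.
\end{enumerate}
\end{theorem}

The point of Theorem \ref{thm:main} is that $\xi$ depends on neither $g$ nor $\Lambda$. Taking for $\Lambda=\Gamma$ a lattice and $\xi$ small, we obtain uniformly discrete sets of any prescribed density greater than two along which all of $\calW\setminus\{0\}$ generates frames. By part (2), one arbitrarily small perturbation of a lattice removes the obstructions for all Hermite functions at once. On the subsets of the perturbed lattice, these windows obey the same density theorem as the one-dimensional Gaussian.

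The decay condition \eqref{eq:W} is optimal up to the power of the logarithm: with $\log^{-2}$ in place of $\log^2$, the theorem is false (Proposition \ref{prop:ingham}). We do not know whether the constant $2$ in part (1) can be lowered.

If the frame property fails, then the function $z\mapsto\langle f,\pi(z)g\rangle$ almost vanishes on $\Lambda^\xi$ for some $f$. Since both $f$ and $g$ are unknown, the problem is bilinear. We prove that the functions of this form which are concentrated on a set $\Omega$ lie very close to a controlled number of algebraic families of dimension about $2|\Omega|$. One copy of $|\Omega|$ comes from $f$ and one from $g$, and the second is negligible for windows in $\calH$. A random perturbation imposes about $D^-(\Lambda)|\Omega|$ independent equations on each family, and we show that such an overdetermined system is very unlikely to have an approximate solution.

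\subsection{Relation to previous and recent work}
Theorem \ref{thm:main} is a time-frequency counterpart of the universal sampling sets for bandlimited functions of Olevskii and Ulanovskii \cite{OU} and of Matei and Meyer \cite{MM}. There, one set is sampling for all compact spectra of measure smaller than its density. The sets in \cite{OU} are also small perturbations of a lattice.

For Gabor systems, the earlier results of this kind that we know concern windows of a special form. Besides \cite{LST,Le}, these are the theorem that rectangular lattices of density greater than one work for all continuous integrable totally positive functions \cite{DGLST}, and Semenov's universal sets for a class of rational functions of given degree \cite{Se}. For one fixed window in the Feichtinger algebra, frames of density arbitrarily close to one exist by \cite{BCL}. That construction depends on the window.

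The dimension count follows the pattern of generic injectivity theorems for bilinear problems in finite dimensions, see \cite{KK}. To carry it out in phase space, we combine Landau's trace argument \cite{La} with a Lyapunov--Schmidt reduction. The idea that a polynomial has a small local doubling index on most subcubes is due to Donnelly and Fefferman \cite{DF}. We use neither theta functions nor Wronskians, and our argument does not decide the frame property along any particular set.

\subsection*{Usage of Large Language Models}
The proofs and the text of this paper were produced by a large language model. They have not been formalized in a proof assistant.

\section{Preliminaries}

Throughout, $m=2d$. We write $|z|$ and $|z|_\infty$ for the Euclidean and the maximum norm, and $|\Omega|$ for Lebesgue measure. All cubes are parallel to the axes.

\subsection{Gabor frames}
The facts collected here can be found in \cite{Gr,Fo}. Let $V_gf(z)=\langle f,\pi(z)g\rangle$. We also use the bilinear version $W(u,v)=V_{\bar v}u$, which satisfies $|W(u,v)|\le\norm u\norm v$ and
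\begin{equation}\label{eq:moyal}
\langle W(u,v),W(u',v')\rangle_{L^2(\R^m)}=\langle u,u'\rangle\langle v,v'\rangle.
\end{equation}
The space $M^\infty$ consists of the tempered distributions $f$ for which $V_gf$ is bounded. Here $g$ is any nonzero Schwartz function, and different choices give equivalent norms $\norm{V_gf}_\infty$. If $g,g_1$ are Schwartz functions and $\norm g=1$, then
\begin{equation}\label{eq:repro}
V_{g_1}f(z)=\int V_gf(z')\langle\pi(z')g,\pi(z)g_1\rangle\,dz',\qquad |V_{g_1}f|\le|V_gf|*|V_{g_1}g|.
\end{equation}
We use the following results of Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOR}; for part (ii) see also \cite{AFK}.

\begin{theorem}\label{thm:GOR}
Let $g\ne0$ be a Schwartz function and let $\Lambda$ be relatively separated.
\begin{enumerate}[(i)]
\item If there is $c>0$ with $\sup_{\lambda\in\Lambda}|V_gf(\lambda)|\ge c\norm{V_gf}_\infty$ for all $f\in M^\infty$, then $\calG(g,\Lambda)$ is a frame.
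\item If $\calG(g,\Lambda)$ is a frame, then $D^-(\Lambda)>1$.
\end{enumerate}
\end{theorem}

If $S$ is a symplectic matrix with metaplectic operator $\widehat S$, then $\calG(g,\Lambda)$ is a frame if and only if $\calG(\widehat Sg,S\Lambda)$ is. Moreover, $D^-(S\Lambda)=D^-(\Lambda)$.

\subsection{Hermite expansions and metaplectic operators}
Let $(h_\alpha)_{\alpha\in\N_0^d}$ be the real orthonormal Hermite basis, starting with $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. Let $H_M$ be the span of the $h_\alpha$ with $|\alpha|\le M$, and let $\Pi_M$ be the orthogonal projection onto $H_M$. We denote by $\calX_M$ the closed subspace of $L^2(\R^m)$ formed by the functions
$$
w=\sum_{|\alpha|\le M}W(u_\alpha,h_\alpha),\qquad u_\alpha\in L^2(\R^d).
$$
Since $\norm w_2^2=\sum\norm{u_\alpha}^2$ and $\dim H_M\le(M+1)^d$, we have
\begin{equation}\label{eq:sup}
\norm w_\infty\le(M+1)^{d/2}\norm w_2,\quad w\in\calX_M.
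\end{equation}

For a self-adjoint operator $X$, the spectral theorem gives
\begin{equation}\label{eq:taylor}
\Big\|e^{iX}h-\sum_{j<\nu}\frac{(iX)^jh}{j!}\Big\|\le\frac{\norm{X^\nu h}}{\nu!}.
\end{equation}
We have $\pi(z)=e^{iX(z)}$ with $X(z)=2\pi\omega\cdot t+ix\cdot\nabla$. This is the sum of a creation and an annihilation operator, and it maps $H_M$ to $H_{M+1}$ with norm at most $2\sqrt\pi|z|\sqrt{M+1}$. As $\nu!\ge(\nu/e)^\nu$ and $2e\sqrt\pi<10$, it follows that
\begin{equation}\label{eq:taylor2}
\Big\|\pi(z)h-\sum_{j<\nu}\frac{(iX(z))^jh}{j!}\Big\|\le\Big(\frac{10|z|\sqrt{M+\nu}}{\nu}\Big)^{\nu}\norm h,\quad h\in H_M.
\end{equation}

\begin{lemma}\label{lem:approx}
Let $w\in\calX_M$ and $\nu\in\N$, and let $Q\subset\R^m$ be a cube of side $R$. There is a polynomial $P$ on $\R^m$ of degree at most $\nu$ such that
$$
\sup_Q\big||w|-|P|\big|\le(M+1)^{d/2}\Big(\frac{5\sqrt m\,R\sqrt{M+\nu}}{\nu}\Big)^\nu\norm w_2.
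$$
\end{lemma}
\begin{proof}
If $z_0$ is the center of $Q$, then $|w(z_0+z)|=|\sum_\alpha\langle\pi(-z_0)u_\alpha,\pi(z)h_\alpha\rangle|$. Apply \eqref{eq:taylor2} to each $h_\alpha$ and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:meta}
For each $T>0$ there is a neighborhood $\mathcal U$ of the identity in the symplectic group such that $\norm{(I-\Pi_M)\widehat Sg_0}=O(e^{-TM})$ whenever $S\in\mathcal U$ and $g_0$ satisfies \eqref{eq:H}.
\end{lemma}
\begin{proof}
For $S$ near the identity, $\widehat S=\pm e^{iX}$, where $X$ is a quadratic Hamiltonian whose coefficients tend to zero as $S\to I$. Thus $X$ maps $H_n$ to $H_{n+2}$ with norm at most $\tau(n+2)$, where $\tau\to0$ as $S\to I$. By \eqref{eq:taylor} with $h=\Pi_ng_0$ and $\nu=n$,
$$
\norm{(I-\Pi_{3n})\widehat Sg_0}\le\norm{(I-\Pi_n)g_0}+(3e\tau)^n\norm{g_0}.
$$
It suffices to require $3e\tau\le e^{-3T}$.
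\end{proof}

\subsection{Compact classes of windows}
For $s\ge3$ and $T\ge4$, let
$$
M_0(s)=\lceil s^2/\log^{7/2}s\rceil,\qquad M_T(s)=\lceil3s/T\rceil.
$$
For $T\in\{0\}\cup[4,\infty)$ and $C_0\ge1$, let $K(T,C_0)$ be the set of unit vectors $g\in L^2(\R^d)$ with
\begin{equation}\label{eq:K}
|V_\varphi g(z)|\le C_0e^{-|z|}\quad(z\in\R^m),\qquad\norm{g-\Pi_{M_T(s)}g}\le C_0e^{-3s}\quad(s\ge3).
\end{equation}
By the first condition, these are Schwartz functions. By the second, $K(T,C_0)$ is totally bounded in $L^2(\R^d)$.

\begin{lemma}\label{lem:classes}
Let $g$ be a unit vector.
\begin{enumerate}[(i)]
\item If $g\in\calW$, then $g\in K(0,C_0)$ for some $C_0$.
\item If $T\ge4$ and $\norm{g-\Pi_Mg}=O(e^{-TM})$, then $g\in K(T,C_0)$ for some $C_0$.
\item Uniformly for $g\in K(T,C_0)$, $f\in M^\infty$ and $z\in\R^m$, we have $|V_gg(z)|\le Ce^{-|z|/2}$ and
$$
\big||V_gf(z+y)|-|V_gf(z)|\big|\le o(1)\,\norm{V_gf}_\infty\quad\text{as }y\to0.
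$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The quantity $|V_\varphi g(x,\omega)|$ is bounded by both $(|g|*\varphi)(x)$ and $(|\hat g|*\varphi)(\omega)$. Hence $|V_\varphi g(z)|\le C\exp(-c|z|\log^2(2+|z|))$ with new constants. By \eqref{eq:taylor2} with $h=\varphi\in H_0$ and $\nu=M$, we have $\norm{(I-\Pi_M)\pi(z)\varphi}\le e^{-M}$ for $|z|\le\sqrt M/30$. Inserting this in $g=\int V_\varphi g(z)\pi(z)\varphi\,dz$ gives
$$
\norm{g-\Pi_Mg}\le C\exp(-c\sqrt M\log^2M).
$$
For $M=M_0(s)$ and large $s$, the right-hand side is at most $C\exp(-cs\log^{1/4}s)$.

(ii) The second condition in \eqref{eq:K} is clear. For the first, take $M=\lfloor|z|\rfloor$ in $|V_\varphi g(z)|\le\norm{\Pi_M\pi(z)\varphi}+\norm{g-\Pi_Mg}$ and use
$$
\norm{\Pi_M\pi(z)\varphi}^2=e^{-\pi|z|^2}\sum_{j\le M}\frac{(\pi|z|^2)^j}{j!}.
$$

(iii) The first bound follows from $|V_gg|\le|V_\varphi g|*|V_g\varphi|$. Let $|y|\le1$ and $g_1=\pi(y)g-g$. By \eqref{eq:repro}, the difference in question is at most $\norm{V_gf}_\infty\norm{V_{g_1}g}_1$. Now $|V_{g_1}g(z)|\le\min\{\norm{g_1},Ce^{-|z|/2}\}$, and $\norm{g_1}\to0$ uniformly in $g$ by total boundedness.
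\end{proof}

\subsection{Polynomials and analytic sets}
Let $P$ be a complex polynomial of degree at most $\nu$ on $\R^m$, and let $Q$ be a cube. The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_Q|P|\le(4m|Q|/|E|)^\nu\sup_E|P|$ for measurable $E\subset Q$. (The complex case follows by taking real parts of unimodular multiples.) Consequently,
\begin{equation}\label{eq:remez}
\Big|\Big\{x\in Q:|P(x)|<\Big(\frac{a}{4m}\Big)^\nu\sup_Q|P|\Big\}\Big|\le a|Q|,\quad0<a<1.
\end{equation}
Let $G_Q\subset\overline Q$ be the product grid with $\nu+1$ equally spaced points on each edge. Lagrange interpolation in each variable gives
\begin{equation}\label{eq:lagrange}
\sup_Q|P|\le2^{m\nu}\max_{G_Q}|P|.
\end{equation}
We need two further classical results.

\emph{Cartan's estimate} \cite[Chap.~I, Thm.~11]{Lev}. Let $\phi$ be holomorphic on $|\zeta|\le2eR$ with $\phi(0)=1$ and $|\phi|\le e^{\mu}$, and let $0<a\le3e/2$. Then $\log|\phi|\ge-(2+\log\frac{3e}{2a})\mu$ on $|\zeta|\le R$, outside a family of discs whose radii sum to at most $4aR$.

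\emph{Lelong's inequality} \cite[\S15]{Ch}. A closed complex submanifold of $\C^n$ of dimension $k$ has $2k$-dimensional volume at least $\pi^k/k!$ in the unit ball about each of its points.

\section{Zeros of short-time Fourier transforms}

The first lemma improves \eqref{eq:remez} on most unit subcubes of a large cube. For a unit cube $q$, let $q^*$ be the concentric cube of side $3$.

\begin{lemma}\label{lem:small}
For $0<\eps_1<1$ there are $C_1,C,c>0$, depending only on $m$ and $\eps_1$, with the following property. Let $B$ be a cube of integer side $Y\ge2$, partitioned into unit cubes, and let $P\ne0$ be a polynomial of degree at most $\nu$, where $\nu\ge1$. Then all but at most $\eps_1Y^m$ of the unit cubes $q$ satisfy
$$
\Big|\Big\{x\in q^*:|P(x)|<e^{-C_1\nu}\sup_B|P|\Big\}\Big|\le Ce^{-cY/\log Y}.
$$
\end{lemma}
\begin{proof}
Put $R=2\sqrt m$ and $\rho=2eR$, and define
$$
\Delta(x)=\log\sup\big\{|P(x+y)/P(x)|:y\in\C^m,\ |y_j|\le\rho\text{ for all }j\big\}.
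$$
We claim that
\begin{equation}\label{eq:index}
\int_B\Delta(x)\,dx\le C\nu Y^{m-1}\log Y.
\end{equation}
The function $y\mapsto\log^+|P(x+y)/P(x)|$ is nonnegative and plurisubharmonic. By the Poisson inequality in each variable, $\Delta(x)$ is at most $3^m$ times its mean over the torus $|y_1|=\dots=|y_m|=2\rho$. Fix $y$ on this torus and pass from $x$ to $x+y$ one coordinate at a time. For almost all values of the other coordinates, the $j$-th step contributes at most
$$
\sum_l\log\Big(1+\frac{2\rho}{|x_j-\zeta_l|}\Big),
$$
where the $\zeta_l\in\C$ are the roots of a nonzero polynomial in $x_j$ of degree at most $\nu$. The integral of this sum over an interval of length $Y$ is at most $C\nu\log Y$. This proves \eqref{eq:index}.

By \eqref{eq:index} and \eqref{eq:remez}, every $x_0\in B$ outside a set of measure $\eps_1Y^m$ satisfies
$$
\Delta(x_0)\le\mu:=\frac{2C\nu\log Y}{\eps_1Y}\qquad\text{and}\qquad|P(x_0)|\ge\Big(\frac{\eps_1}{8m}\Big)^\nu\sup_B|P|.
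$$
All but at most $\eps_1Y^m$ unit cubes $q$ contain such a point $x_0$, and then $q^*$ lies in the ball of radius $R$ about $x_0$. We may assume $\nu/\mu\ge2$, since otherwise $Y$ is bounded and the assertion is trivial. For each real unit vector $e_0$, apply Cartan's estimate to $\phi(\zeta)=P(x_0+\zeta e_0)/P(x_0)$ with $a=\frac32e^{3-\nu/\mu}$. It gives $|\phi|\ge e^{-\nu}$ on $[0,R]$ outside a set of length at most $8aR$. Integration in polar coordinates proves the lemma with $C_1=1+\log(8m/\eps_1)$.
\end{proof}

The next lemma is the dimension count. It requires no decay of the window.

\begin{lemma}\label{lem:charts}
Let $0<\eps<1/2$ and let $\mathcal K$ be a totally bounded set of unit vectors in $L^2(\R^d)$. There is a constant $C$ with the following property. Let $M\in\N$, let $\Omega\subset\R^m$ satisfy $1\le|\Omega|<\infty$, and let $0<\eta\le\eps^2/32$. Then there is a family of at most $e^{C|\Omega|}$ polynomial maps $\kappa:\C^k\to\calX_M$, where $k$ may depend on $\kappa$, such that:
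\begin{enumerate}[(i)]
\item $k\le(1-\eps)^{-1}\big(|\Omega|+\min\{|\Omega|,\dim H_M\}\big)$;
\item $\deg\kappa\le\lceil\log_2(1/\eta)\rceil$, and $\norm{\kappa(\zeta)}_2\le3$ for $|\zeta|\le2$;
\item if $\norm u=1$, $v\in\mathcal K\cap H_M$ and $\norm{W(u,v)}_{L^2(\Omega^c)}\le\eta$, then
$$
\norm{W(u,v)-\kappa(\zeta)}_2\le C\eta
$$
for some $\kappa$ in the family and some $|\zeta|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal S$ be the set of pairs $(u,v)$ in (iii). Put $r=\eps/16$ and $r_0=r/56$.

\textbf{Step 1.} We cover $\mathcal S$ by small sets. Fix a finite $r_0$-net in $\mathcal K$. For $v'$ in this net, $u\mapsto W(u,v')$ is an isometry $\calL'$, and $\calL'^*1_\Omega\calL'$ has trace $|\Omega|$. Its eigenvectors with eigenvalue greater than $1/2$ span a space of dimension at most $2|\Omega|$. If $(u,v)\in\mathcal S$ and $\norm{v-v'}\le r_0$, then $\norm{\calL'u}_{L^2(\Omega^c)}\le r_0+\eta$. Hence $u$ lies within $\sqrt2(r_0+\eta)$ of the unit ball of this space.

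Suppose first that $\eta\le r_0$. Covering these unit balls by $r_0$-nets, we partition $\mathcal S$ into at most $e^{C|\Omega|}$ pieces, on each of which $u$ varies by at most $8r_0$ and $v$ by at most $2r_0$. If instead $\eta>r_0$, the lemma holds with the single map $\kappa=0$ and $C\ge1/r_0$. We therefore assume $\eta\le r_0$, and we construct one map for each piece.

\textbf{Step 2.} Fix a point $(u_0,v_0)$ of the piece and put $w_0=W(u_0,v_0)$. For $x=(a,b)$ in the Hilbert space $L^2(\R^d)\oplus(H_M\ominus\C v_0)$, write
$$
\Psi(x)=W(u_0+a,v_0+b)=w_0+\calL x+\mathcal Q(x),
$$
where $\calL x=W(a,v_0)+W(u_0,b)$ and $\mathcal Q(x)=W(a,b)$. Let $(u,v)$ lie in the piece and let $c=\langle v,v_0\rangle$. Then $W(u,v)=\Psi(x)$ with $a=cu-u_0$ and $b=v/c-v_0$, and $\norm x\le14r_0=r/4$.

By \eqref{eq:moyal}, $\calL$ is an isometry. We compute the trace of $\calL^*1_\Omega\calL$ in orthonormal bases $(a_j)$ and $(b_j)$ of the two summands. Parseval's identity gives $\sum_j|W(a_j,v_0)|^2=1$. Bessel's inequality gives $\sum_j|W(u_0,b_j)|^2\le1$, and each $W(u_0,b_j)$ has norm one. Therefore
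$$
\operatorname{tr}(\calL^*1_\Omega\calL)\le|\Omega|+\min\{|\Omega|,\dim H_M\}.
$$
Let $E$ be the spectral subspace of $\calL^*1_\Omega\calL$ for $(1-\eps,1]$. Its dimension $k$ satisfies (i).

\textbf{Step 3.} On $E^\perp$, the operator $A=\calL^*1_{\Omega^c}\calL$ satisfies $A\ge\eps$. Let $\Pi$ be the orthogonal projection onto $E^\perp$, and put $G=(A|_{E^\perp})^{-1}\Pi\calL^*1_{\Omega^c}$. Then
$$
G\calL=\Pi,\qquad\norm{Gw}\le\eps^{-1}\norm w_{L^2(\Omega^c)}.
$$
On the ball $\norm x\le2r$, the map $\mathcal Q$ is bounded by $2r^2$ and has Lipschitz constant at most $4r$. Moreover, $\norm{Gw_0}\le r/2$. Hence, for $\zeta\in E$ with $\norm\zeta<r$, the map
$$
y\mapsto-Gw_0-G\mathcal Q(\zeta+y)
$$
sends the closed ball of radius $r$ in $E^\perp$ to itself and has Lipschitz constant at most $1/4$. Its fixed point $y(\zeta)$ is a uniform limit of Picard iterates, so it is holomorphic in $\zeta$. Thus $\tilde\kappa(\zeta)=\Psi(\zeta+y(\zeta))$ is a holomorphic map into $\calX_M$, bounded by $2$.

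Let $w=W(u,v)=\Psi(\zeta+y)$ come from the piece, with $\zeta\in E$ and $y\in E^\perp$ of norm at most $r/4$. Applying $G$ gives $y=-Gw_0-G\mathcal Q(\zeta+y)+Gw$. It follows that $\norm{y-y(\zeta)}\le4\eta/(3\eps)$, and so $\norm{w-\tilde\kappa(\zeta)}_2\le2\eta/\eps$.

By the Cauchy estimates on complex lines, the Taylor polynomial of $\tilde\kappa$ of degree $\lceil\log_2(1/\eta)\rceil$ differs from $\tilde\kappa$ by at most $2\eta$ for $\norm\zeta\le r/2$. We obtain $\kappa$ from this polynomial by identifying $E$ with $\C^k$ and rescaling $\zeta$ by the factor $r/4$.
\end{proof}

We now show that an overdetermined system of random polynomial equations rarely has an approximate solution. The bound does not depend on the size of the coefficients, which is essential below.

\begin{lemma}\label{lem:random}
Let $z_1,\dots,z_n$ be independent random points in $\R^m$. Let $P_i(\zeta,z_i)$, $1\le i\le n$, and $R_j(\zeta)$, $1\le j\le n'$, be polynomials in $\zeta\in\C^k$ of degree at most $\ell$, where $\ell\ge1$ and the coefficients of $P_i$ depend continuously on $z_i$. Let $n_0\ge k$ and $p\le1$. Suppose that, whenever $|\zeta|\le2$ and $|R_j(\zeta)|\ge1$ for all $j$, at least $n_0$ indices $i$ satisfy
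$$
\mathbb P\big(|P_i(\zeta,z_i)|\le2\big)\le p.
$$
Then the probability that there is $\zeta_0$ with
$$
|\zeta_0|\le1,\qquad|P_i(\zeta_0,z_i)|\le1\ \text{ for all }i,\qquad2\le|R_j(\zeta_0)|\le4\ \text{ for all }j
$$
is at most $\big(25(n+n'+k)\ell\big)^kp^{n_0-k}$.
\end{lemma}
\begin{proof}
The case $k=0$ is immediate, so let $k\ge1$. Consider the map
$$
\Phi(\zeta)=(\zeta,P_1,\dots,P_n,R_1,\dots,R_{n'}).
$$
Its image is a closed complex submanifold of dimension $k$. For a set $F$ of $k$ coordinates, let $\Phi_F$ be the corresponding map $\C^k\to\C^k$. By the Cauchy--Binet formula, the volume element of the image is $\sum_F|\det D\Phi_F|^2\,d\zeta$. Let $U$ be the deterministic set where $|\zeta|\le2$ and $1\le|R_j|\le5$ for all $j$. If $\zeta_0$ exists, Lelong's inequality at $\Phi(\zeta_0)$ gives
\begin{equation}\label{eq:lelong}
\frac{\pi^k}{k!}\le\sum_F\int_U|\det D\Phi_F|^2\prod_{i=1}^n1_{\{|P_i|\le2\}}\,d\zeta.
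\end{equation}
Fix $F$ and condition on those $z_i$ for which $P_i$ is a coordinate in $F$. For each $\zeta\in U$, the product of the remaining indicators has expectation at most $p^{n_0-k}$. The conditional expectation of the integral is therefore at most
$$
p^{n_0-k}\int_{\{|\Phi_F|_\infty\le5\}}|\det D\Phi_F|^2\,d\zeta\le p^{n_0-k}\ell^k(25\pi)^k.
$$
Here we used the area formula and B\'ezout's theorem, by which a regular value of $\Phi_F$ has at most $\ell^k$ preimages. There are at most $(n+n'+k)^k/k!$ sets $F$, and Markov's inequality applied to \eqref{eq:lelong} completes the proof.
\end{proof}

We call a set \emph{$(D,L)$-dense} if every half-open cube of side $R\ge L$ contains at least $DR^m$ of its points. The following theorem is the core of the paper.

\begin{theorem}\label{thm:core}
For each $D>1$ there is $T(D)\ge4$ with the following property. Suppose that either $D>2$ and $T=0$, or $D>1$ and $T=T(D)$. Let $K=K(T,C_0)$, $L\ge1$, $\beta^{-1}\in\N$ and $0<\delta\le1$. Then there are a periodic map $\xi:\beta\Z^m\to[-\delta,\delta]^m$ and $c>0$ such that
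\begin{equation}\label{eq:sampling}
\sup_{\lambda\in\Lambda}|V_gf(\lambda+\xi_\lambda)|\ge c\norm{V_gf}_\infty
\end{equation}
for all $g\in K$, all $f\in M^\infty$ and all $(D,L)$-dense sets $\Lambda\subset\beta\Z^m$.
\end{theorem}
\begin{proof}
\textbf{Step 1.} We fix the parameters. Choose $\eps\in(0,1/2)$, depending only on $D$ and on which of the two cases we are in, such that
\begin{equation}\label{eq:eps}
\sigma\,\frac{1+2\eps}{1-\eps}\le D-2\eps,\qquad\text{where }\sigma=\begin{cases}2,&T=0,\\1+\eps,&T\ne0.\end{cases}
\end{equation}
The number $T(D)$ is chosen in Step 4 and depends only on $\eps$ and $d$. Define $\gamma\in(0,1)$ by $(1+\gamma)^{2m(m+2)}=1+\eps$. Let $C_1$ be the constant of Lemma \ref{lem:small} for $\eps_1=\eps\beta^m$, and put $\theta=\gamma/(4(m+C_1))$.

Let $J$ be a large integer. Constants denoted by $C$ and $c$ do not depend on $J$, and all estimates are meant for sufficiently large $J$. Set
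$$
Y=\lceil\log^{3/2}J\rceil,\qquad N=5(4J^2)^{m+2}.
$$
A \emph{block} is a cube $Y(j+[0,1)^m)$ with $j\in\Z^m$. A \emph{level} is a number $s=J(1+\gamma)^j\le2J^2$ with $j\in\N_0$. To a level $s$ we attach
$$
s'=(1+\gamma)s,\quad M=M_T(s),\quad\nu=\lceil\theta s\rceil,\quad\eta=e^{-(1+3\gamma/4)s},\quad\tilde\eta=e^{-(1+\gamma/2)s}.
$$
Since $Y\sqrt{M+\nu}/\nu=O(\log^{-1/4}J)$, Lemma \ref{lem:approx} gives the following.
\begin{enumerate}
\item[(P)] If $w\in\calX_M$, $\norm w_2\le3$ and $B$ is a block, then there is a polynomial $P$ of degree at most $\nu$ with $\big||w|-|P|\big|\le e^{-2s}$ on the cube of side $Y+2$ concentric with $B$.
\end{enumerate}

Let $\xi$ be $N\Z^m$-periodic, with values that are independent on distinct residue classes and uniformly distributed in $[-\delta,\delta]^m$. We show that, with positive probability, \eqref{eq:sampling} holds with the constant $e^{-4J^2}$.

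Suppose that it fails. Then there are $g\in K$, $f\in M^\infty$ and a $(D,L)$-dense set $\Lambda$ such that $F=V_gf$ satisfies
\begin{equation}\label{eq:fail}
\norm F_\infty=1,\qquad|F(\lambda+\xi_\lambda)|\le e^{-4J^2}\quad(\lambda\in\Lambda).
\end{equation}
Choose $z_0$ with $|F(z_0)|\ge1/2$. After shifting $f$ and $\Lambda$ by an element of $N\Z^m$, we may assume that $z_0\in[0,N)^m$. Write $Q(r)=\{z:|z-z_0|_\infty\le r\}$.

\textbf{Step 2.} We select a level. For $s\ge J$, let $\calA(s)$ be the set of blocks $B$ that meet $Q(s^{m+2})$ and satisfy $\sup_B|F|\ge e^{-s}$. These sets increase with $s$, and $1\le\#\calA(s)\le3^ms^{m(m+2)}$. There is a level $s$ with
\begin{equation}\label{eq:pigeon}
\#\calA(s')\le(1+\eps)\,\#\calA(s).
\end{equation}
Otherwise, the first number $s_*=J(1+\gamma)^j$ above $2J^2$ would satisfy $(s_*/J)^{2m(m+2)}\le3^ms_*^{m(m+2)}$, which forces $s_*<2J^2$. Fix such a level, and put $\calA=\calA(s)$ and $n=\#\calA$.

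The region $Q(s'^{\,m+2})\setminus Q(s^{m+2})$ contains at least $\gamma s^{m+1}/25$ disjoint shells of the form $\Sigma=Q(r+12s)\setminus Q(r-12s)$, and a block meets at most two of them. We fix a shell $\Sigma$ that meets at most $100n/(\gamma s^{m+1})$ blocks of $\calA(s')$.

Let $\Omega$ be the union of the blocks of $\calA(s')$ and of all blocks within distance $6s$, in the maximum norm, of a block of $\calA(s')$ that meets $\Sigma$. There are at most $100(15s)^mn/(\gamma s^{m+1})\le\eps n$ blocks of the second kind. Hence $\Omega$ consists of at most $(1+2\eps)n$ blocks. It lies in $[-N,2N]^m$ and has diameter less than $N$ in the maximum norm.

\textbf{Step 3.} We localize $f$. Let
$$
f_1=\int_{Q(r)}F(z')\pi(z')g\,dz',\qquad F_1=V_gf_1.
$$
Then $\norm{f_1}\le|Q(r)|^{1/2}\le s^C$. By \eqref{eq:repro} and Lemma \ref{lem:classes}~(iii), we have the following estimates.
\begin{itemize}
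\item On $Q(r-6s)$ we have $|F_1-F|\le Ce^{-2s}$. At the points of this cube outside $\Omega$ we also have $|F|<e^{-s'}$.
\item Outside $Q(r+6s)$ we have $|F_1(z)|\le Ce^{-(|z-z_0|_\infty-r)/3}$.
\item Let $z\in Q(r+6s)\setminus Q(r-6s)$ with $z\notin\Omega$. Every $z'$ with $|z'-z|_\infty\le6s$ lies in $\Sigma$, and so $|F(z')|<e^{-s'}$ by the definition of $\Omega$. Hence $|F_1(z)|\le Ce^{-s'}$.
\end{itemize}
It follows that $\norm{F_1}_{L^2(\Omega^c)}\le s^Ce^{-s'}$ and $\norm{f_1}\ge|F_1(z_0)|\ge1/4$. Put
$$
u=\frac{f_1}{\norm{f_1}},\qquad v=\frac{\Pi_M\bar g}{\norm{\Pi_M\bar g}},\qquad w=W(u,v)\in\calX_M.
$$
By \eqref{eq:K}, $w$ differs from $F_1/\norm{f_1}$ by at most $Ce^{-3s}$, both in $L^2$ and uniformly. Also by \eqref{eq:K}, the vectors $v$ arising from all $g\in K$ and all large $M$ form a totally bounded set $\mathcal K$ that does not depend on $J$.

Let $I$ be the set of points of $\Lambda$ in the blocks of $\calA$. Then $\#I\ge DnY^m$, because $Y\ge L$. The blocks of $\calA$ and the points $\lambda+\xi_\lambda$, $\lambda\in I$, lie in $Q(r-6s)$. Using \eqref{eq:fail} and $s'\le4J^2$, we conclude that
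\begin{equation}\label{eq:local}
\begin{gathered}
\norm w_{L^2(\Omega^c)}\le\eta,\qquad|w(\lambda+\xi_\lambda)|\le\eta\quad(\lambda\in I),\\
|w(z_0)|\ge s^{-C},\qquad\sup_B|w|\ge s^{-C}e^{-s}\quad(B\in\calA).
\end{gathered}
\end{equation}

\textbf{Step 4.} We claim that
\begin{equation}\label{eq:dim}
|\Omega|+\min\{|\Omega|,\dim H_M\}\le\sigma|\Omega|.
\end{equation}
This is trivial if $T=0$. Let $T\ge4$, so that $M\le s$. Put $\theta_0=1/(2\log(8m))$ and $\nu_0=\lceil\theta_0s\rceil$. By Lemma \ref{lem:approx}, there is $c_0>0$, depending only on $d$, such that on the cube of side $c_0\sqrt s$ centered at $z_0$ we have $\big||w|-|P|\big|\le e^{-s}$ for a polynomial $P$ of degree at most $\nu_0$. By \eqref{eq:remez} with $a=1/2$ and by \eqref{eq:local}, we have $|w|\ge s^{-C}e^{-s/2}$ on half of this cube. Since $\norm w_{L^2(\Omega^c)}\le e^{-s}$, it follows that
$$
|\Omega|\ge\tfrac14c_0^ms^d.
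$$
On the other hand, $\dim H_M\le(4s/T)^d$. Thus \eqref{eq:dim} holds if we choose $T(D)\ge4$ with $(4/T(D))^d\le\eps c_0^m/4$.

\textbf{Step 5.} We reduce the failure of \eqref{eq:sampling} to a finite list of events. For every level and every possible $\Omega$, fix the family given by Lemma \ref{lem:charts} for $\eps$, $\mathcal K$, $M$, $\Omega$ and $\eta$. These families do not depend on $\xi$. By \eqref{eq:local} and \eqref{eq:sup}, the family belonging to our $s$ and $\Omega$ contains a map $\kappa$ with $\norm{w-\kappa(\zeta_0)}_\infty\le s^C\eta$ for some $|\zeta_0|\le1$. By \eqref{eq:eps} and \eqref{eq:dim}, its number of variables satisfies
\begin{equation}\label{eq:k}
k\le(D-2\eps)nY^m.
\end{equation}
For $B\in\calA$ we have $\sup_B|\kappa(\zeta_0)|\ge s^{-C}e^{-s}$. By (P) and \eqref{eq:lagrange}, there is a grid point $y_B\in G_B$ with $|\kappa(\zeta_0)(y_B)|\ge4e^{-s-m\nu}$. Hence there are integer powers of two $\tau_B\in[e^{-s-m\nu},e^s]$ such that
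\begin{equation}\label{eq:event}
\begin{gathered}
|\zeta_0|\le1,\qquad|\kappa(\zeta_0)(\lambda+\xi_\lambda)|\le\tilde\eta\quad(\lambda\in I),\\
2\tau_B\le|\kappa(\zeta_0)(y_B)|\le4\tau_B\quad(B\in\calA).
\end{gathered}
\end{equation}

Call $(s,\calA,\Omega,I,\kappa,(y_B,\tau_B)_{B\in\calA})$ a \emph{configuration} if it has the deterministic properties obtained so far, namely:
\begin{itemize}
\item $s$ is a level and $\calA$ is a set of $n\ge1$ blocks contained in $\Omega$;
\item $\Omega\subset[-N,2N]^m$ is a union of at most $(1+2\eps)n$ blocks, has diameter less than $N$ in the maximum norm, and satisfies \eqref{eq:dim};
\item $I$ consists of at least $DnY^m$ points of $\beta\Z^m$ in the blocks of $\calA$;
\item $\kappa$ belongs to the fixed family, and $y_B$ and $\tau_B$ lie in the ranges above.
\end{itemize}
For given $n$, there are at most $J^{Cn}$ choices of $s$, $\calA$, $\Omega$ and the pairs $(y_B,\tau_B)$, and at most $e^{CnY^m}$ choices of $I$ and $\kappa$. We have shown that if \eqref{eq:sampling} fails, then \eqref{eq:event} has a solution $\zeta_0$ for some configuration.

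\textbf{Step 6.} Fix a configuration. The points $z_\lambda=\lambda+\xi_\lambda$, $\lambda\in I$, are independent, since the points of $I$ are distinct modulo $N\Z^m$. We apply Lemma \ref{lem:random} to
$$
P_\lambda(\zeta,z_\lambda)=\kappa(\zeta)(z_\lambda)/\tilde\eta,\qquad R_B(\zeta)=\kappa(\zeta)(y_B)/\tau_B.
$$
Let $|\zeta|\le2$ and $|R_B(\zeta)|\ge1$ for all $B\in\calA$. For $B\in\calA$, let $P$ be the polynomial that (P) provides for $\kappa(\zeta)$. Then $\sup_B|P|\ge\frac12e^{-s-m\nu}$, and the choice of $\theta$ gives
$$
e^{-C_1\nu}\sup_B|P|\ge ce^{-(1+\gamma/4)s}>3\tilde\eta.
$$
If $\lambda$ lies in the unit cube $q\subset B$, then $z_\lambda\in q^*$, and $|P_\lambda(\zeta,z_\lambda)|\le2$ implies $|P(z_\lambda)|\le3\tilde\eta$. By Lemma \ref{lem:small}, this has probability at most
$$
p=C(2\delta)^{-m}e^{-cY/\log Y}<1,
$$
unless $q$ is one of at most $\eps\beta^mY^m$ exceptional cubes. These cubes contain at most $\eps Y^m$ points of $\beta\Z^m$. We may therefore take $n_0=\lceil(D-\eps)nY^m\rceil$, and \eqref{eq:k} gives $n_0-k\ge\eps nY^m$.

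The degree of $\kappa$, the number of polynomials and the number of variables are all at most $J^C$. By Lemma \ref{lem:random}, the probability that \eqref{eq:event} has a solution is at most $J^{CnY^m}p^{\eps nY^m}$. Summing over all configurations, we find that \eqref{eq:sampling} holds outside an event of probability at most
$$
\sum_{n\ge1}\exp\Big(nY^m\Big(C\log J-\frac{cY}{\log Y}\Big)\Big).
$$
Since $Y\ge\log^{3/2}J$, this sum is smaller than one for large $J$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} Let $D$ be rational and let $L,C_0\in\N$. We consider two cases: either $D>2$, $D'=(D+2)/2$ and $T=0$, or $D>1$, $D'=(D+1)/2$ and $T=T(D')$. Let $\mathcal O$ be the set of all $\xi\in\ell^\infty(\Gamma,\R^m)$ for which there is $c>0$ such that \eqref{eq:sampling} holds for all $g\in K(T,C_0)$, all $f\in M^\infty$ and all $(D,L)$-dense sets $\Lambda\subset\Gamma$. By Lemma \ref{lem:classes}~(iii), the set $\mathcal O$ is open.

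To see that $\mathcal O$ is dense, let $\xi\in\ell^\infty(\Gamma,\R^m)$ and $0<\delta\le1$. Partition $\R^m$ into half-open cubes of side $\delta$. The number of $\lambda\in\Gamma$ for which $\lambda+\xi_\lambda$ lies in a given cube is uniformly bounded. Hence, if $\beta^{-1}\in\N$ is large, there is an injection $\iota:\Gamma\to\beta\Z^m$ with $|\iota(\lambda)-\lambda-\xi_\lambda|_\infty\le\delta$. As $\iota$ moves points by a bounded amount, there is $L'$ such that it maps $(D,L)$-dense sets to $(D',L')$-dense sets. Let $\xi'$ be given by Theorem \ref{thm:core} for $D'$, $K(T,C_0)$, $L'$, $\beta$ and $\delta$. Then the displacement
$$
\lambda\mapsto\iota(\lambda)-\lambda+\xi'_{\iota(\lambda)}
$$
belongs to $\mathcal O$ and differs from $\xi$ by at most $2\delta$ in each coordinate.

Let $\mathcal R(\Gamma)$ be the intersection of these countably many dense open sets. Fix a countable dense subset $\mathfrak S$ of the symplectic group that contains the identity. Let $\mathcal R$ be the set of $\xi$ such that, for each $S_0\in\mathfrak S$, the displacement $S_0^{-1}\lambda\mapsto S_0^{-1}\xi_\lambda$ belongs to $\mathcal R(S_0^{-1}\Gamma)$. By Baire's theorem, $\mathcal R$ is a dense $G_\delta$ set. From now on, let $\xi\in\mathcal R$ and $\Lambda\subset\Gamma$. Note that $\Lambda^\xi$ is relatively separated.

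\textbf{Step 2.} Let $D^-(\Lambda)>2$ and let $g\in\calW$ be a unit vector. Then $\Lambda$ is $(D,L)$-dense for some rational $D>2$ and some $L\in\N$. By Lemma \ref{lem:classes}~(i), $g\in K(0,C_0)$ for some $C_0\in\N$. Thus \eqref{eq:sampling} holds, and $\calG(g,\Lambda^\xi)$ is a frame by Theorem \ref{thm:GOR}~(i). This proves part (1).

\textbf{Step 3.} Let $g=\widehat Sg_0\in\calH$ be a unit vector. If $\calG(g,\Lambda^\xi)$ is a frame, then $D^-(\Lambda)\ge D^-(\Lambda^\xi)>1$ by Theorem \ref{thm:GOR}~(ii).

Conversely, suppose that $D^-(\Lambda)>D>1$ with $D$ rational, and let $T=T((D+1)/2)$. By Lemma \ref{lem:meta}, we can choose $S_0\in\mathfrak S$ so close to $S$ that $g_1=\widehat S_0^{-1}g$ satisfies $\norm{g_1-\Pi_Mg_1}=O(e^{-TM})$. By Lemma \ref{lem:classes}~(ii), $g_1\in K(T,C_0)$ for some $C_0\in\N$. The set $S_0^{-1}\Lambda$ is $(D,L)$-dense for some $L\in\N$. As in Step 2, $\calG(g_1,S_0^{-1}\Lambda^\xi)$ is a frame. Applying $\widehat S_0$, we see that $\calG(g,\Lambda^\xi)$ is a frame. This proves part (2).
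\end{proof}

\section{Concluding remarks}

The perturbation in Theorem \ref{thm:main} cannot be omitted, and the resulting sets cannot be periodic. The reason is a variant of the well-known partition of unity obstruction.

\begin{proposition}\label{prop:periodic}
Let $\Lambda$ be a finite union of cosets of a lattice $\Lambda_0\subset\R^{2d}$. Then there is a nonzero finite linear combination $g$ of time-frequency shifts of $\varphi$ such that $\calG(g,\Lambda)$ is not a frame.
\end{proposition}
\begin{proof}
Choose $\mu\ne0$ such that $U=\pi(\mu)$ commutes with $\pi(\lambda)$ for all $\lambda\in\Lambda_0$. On the $j$-th coset we have $U\pi(\lambda)=c_j\pi(\lambda)U$ with a constant $|c_j|=1$. Put
$$
g=\prod_j(I-c_jU)\varphi,\qquad g_j=\prod_{l\ne j}(I-c_lU)\varphi.
$$
The spectrum of $U$ is the unit circle and contains no eigenvalues, so $g\ne0$. On the $j$-th coset, $\pi(\lambda)g=(I-U)\pi(\lambda)g_j$. The Bessel bounds of the windows $g_j$ now give
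$$
\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\le C\norm{(I-U^*)f}^2,
$$
and $I-U^*$ is not bounded below.
\end{proof}

The decay condition cannot be weakened by more than a power of the logarithm.

\begin{proposition}\label{prop:ingham}
Let $\Gamma=\beta\Z^{2d}$ with $\beta>0$. There is $g\ne0$ with
$$
|g(t)|+|\hat g(t)|\le C\exp\big(-|t|\log^{-2}(2+|t|)\big)
$$
such that $\calG(g,\Gamma^\xi)$ is incomplete whenever $\sup_\lambda|\xi_\lambda|\le\beta/4$.
\end{proposition}
\begin{proof}
Since $\int_1^\infty\frac{dt}{t\log^2(2+t)}<\infty$, Ingham's theorem \cite{In} provides a nonzero continuous function $g_1$, supported in $[-\beta/8,\beta/8]$, whose Fourier transform has the stated decay. Let $g$ be the product of $g_1(t_1)$ with a Gaussian in the remaining variables. Every element of $\calG(g,\Gamma^\xi)$ vanishes for $3\beta/8<t_1<5\beta/8$.
\end{proof}

Three questions remain open. First, is the density $2$ necessary for the class $\calW$? Second, does Theorem \ref{thm:main}~(1) hold for windows that decay only exponentially in time and frequency? Our proof loses a factor $\log J$ for each unknown, and it is this loss that requires the logarithm in \eqref{eq:W}. Third, is there a uniformly discrete set along which every nonzero Schwartz function generates a frame? By Proposition \ref{prop:ingham}, such a set cannot be a small perturbation of $\beta\Z^{2d}$.

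\end{document}
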